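\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\hnu}{\widehat{\bm{\nu}}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{The multiple Christoffel transform and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kozhan and Vaktn\"as on the Christoffel transform of a multiple orthogonality system. The theorem consists of determinantal formulas for the transformed polynomials of type II and type I, together with a criterion for perfectness. One expansion with remainder identifies the transformed polynomials with the solutions of a square linear system. Cramer's rule then gives the formula and both directions of the criterion at once. The proof works at a single multi-index, for arbitrary moment functionals, and for zeros of any multiplicity.
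\end{abstract}
\maketitle

\section{Introduction}

Take a positive measure $\mu$ on $\mathbb{R}$ with infinite support and finite moments, and let $P_0,P_1,\dots$ be its monic orthogonal polynomials. Multiplying $\mu$ by $\Phi(x)=(x-z_1)\cdots(x-z_m)$ produces its Christoffel transform $\Phi\mu$. If $\Phi\mu$ has a unique monic orthogonal polynomial $\widehat P_n$ of degree $n$, then $\Phi\widehat P_n$ is a linear combination of $P_n,\dots,P_{n+m}$. Christoffel's formula \cite{Chr}, \cite[Thm~2.5]{Sze} writes this combination as a ratio of two determinants.

Now replace $\mu$ by a system $\bnu=(\mu_1,\dots,\mu_r)$ of moment functionals, and put $\hnu=(\Phi\mu_1,\dots,\Phi\mu_r)$. Kozhan and Vaktn\"as extended Christoffel's formula to the type II multiple orthogonal polynomials of a perfect system $\bnu$. They also showed that $\hnu$ is perfect exactly when none of the denominators $D_{\bk}$ vanishes \cite[Thm~3.2]{KV}. This theorem and its type I counterpart \cite[Thm~3.14]{KV} are the results reproved here. We do not revisit the algorithms and interlacing applications of \cite{KV}.

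The proof in \cite{KV} has three separate parts. The necessity of $D_{\bk}\ne0$ is shown by contradiction. The formula is then verified against the orthogonality conditions. For sufficiency, certain moments of the candidate polynomials are computed as ratios of consecutive determinants. These are fed into an induction along lattice paths from the origin, which relies on normality criteria developed beforehand \cite[Lem.~2.17, Thm~2.19, Rem.~2.20]{KV}.

Our proof replaces the three parts by one bijection. Let $Q$ be any monic polynomial of degree $|\bk|$. Expand $\Phi Q$ in the $m+1$ original polynomials that appear in the formula, leaving a remainder of degree less than $|\bk|$. Because the original polynomial at $\bk$ is unique, $Q$ satisfies the transformed orthogonality conditions \emph{if and only if} the remainder is zero. The transformed problem is therefore equivalent to an $m\times m$ linear system with determinant $D_{\bk}$, and the theorem is Cramer's rule for this system. Normality enters only through its definition, and no other index of $\hnu$ is examined. Type I follows the same pattern.

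Several earlier works are close to this one. For $r=1$, expanding $\Phi\widehat P_n$ in the original polynomials is classical, see, e.g., \cite[Sect.~2.4]{Gau}. One-step formulas for multiple orthogonality appear in \cite{ADMVA,BFM}. Ma\~nas and Rojas \cite{MR} treat the step-line by Gauss--Borel factorization.

A normality criterion at a single index is also known. Kozhan and Vaktn\"as \cite{KV2} prove one for rational perturbations of perfect systems. It rests on linear independence lemmas for ``admissible'' sequences of indices, which are derived from further characterizations of normality. As they point out, the sequences of \cite{KV} need not be admissible. Ma\~nas \cite[Thm~3.3]{Man} reduces much more general perturbations to a square system, by block elimination from an original biorthogonal family. He reads off both unique solvability and bordered determinant formulas from that system. Thus the principle of reducing to a square system is not new. Our contribution is to carry out the reduction for the theorem of \cite{KV} in one step, without biorthogonal families, factorizations, or lemmas on normality and linear independence.

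Section~\ref{s:prelim} contains the definitions and two elementary lemmas. Sections~\ref{ss:II} and~\ref{ss:I} treat type II and type I. The hypotheses in \cite{KV} are phrased through an additional, finitely supported functional, and Section~\ref{ss:original} recovers that wording. No result from the literature is used in the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{Multiple orthogonal polynomials for moment functionals}
\hfill

Let $\N=\{0,1,2,\dots\}$. A moment functional is a linear map $\C[x]\to\C$. Fix any system $\bnu=(\mu_1,\dots,\mu_r)$ of such functionals, $r\ge1$. For $\bk\in\N^r$ write $|\bk|=k_1+\dots+k_r$.

Call a polynomial $F$, of any degree, \emph{$\bk$-orthogonal} if
\[
\mu_j[x^pF]=0,\qquad 0\le p<k_j,\quad 1\le j\le r.
\]
A \emph{type II polynomial} at $\bk$ is a monic $\bk$-orthogonal polynomial $P_{\bk}$ of degree $|\bk|$.

For a vector $F=(F^{(1)},\dots,F^{(r)})$ of polynomials put $\pair{F,G}=\sum_{j=1}^r\mu_j[F^{(j)}G]$. A \emph{type I polynomial} at $\bk$ is a vector $F=\bm A_{\bk}$ with $\deg F^{(j)}<k_j$ for every $j$ and
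\begin{equation}\label{eq:typeI}
\pair{F,x^p}=\delta_{p,|\bk|-1},\qquad 0\le p<|\bk|.
\end{equation}
Here $\deg 0=-\infty$. In particular $P_{\bm 0}=1$ and $\bm A_{\bm 0}=\bm 0$.

Each definition is a system of $|\bk|$ linear equations for $|\bk|$ coefficients, and the two matrices are transposes of each other. So one system has exactly one solution if and only if the other does. In that case $\bk$ is called \emph{normal}. The system $\bnu$ is \emph{perfect} if all $\bk\in\N^r$ are normal.

\subsection{The Christoffel transform and divisibility}
\hfill

Fix $\Phi(x)=(x-z_1)\cdots(x-z_m)$ with $m\ge1$ and $z_1,\dots,z_m\in\C$. The Christoffel transform $\hnu$ consists of the functionals $\widehat\mu_j[F]=\mu_j[\Phi F]$. Its type II and type I polynomials are denoted by $\widehat P_{\bk}$ and $\widehat{\bm A}_{\bk}$. The term ``$\bk$-orthogonal'' and the pairing $\pair{\cdot,\cdot}$ will always refer to $\bnu$.

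For $F\in\C[x]^q$ let $E(F)\in\C^{qm}$ be the column obtained by stacking $F(z_1),\dots,F(z_m)$. If a zero of $\Phi$ occurs $l$ times, we use the derivatives of $F$ of orders $0,\dots,l-1$ at that zero. Then $E$ is linear, and $E(F)=0$ exactly when $\Phi$ divides every component of $F$. We use Cramer's rule in the following form.

\begin{lem}\label{lem:cramer}
Let $d=qm$ and $F_0,\dots,F_d\in\C[x]^q$. For $\bc\in\C^d$ put
\begin{equation}\label{eq:Fc}
F_{\bc}=F_0+c_1F_1+\dots+c_dF_d.
\end{equation}
There is exactly one $\bc$ with $\Phi\mid F_{\bc}$ if and only if $D=\det\big(E(F_1),\dots,E(F_d)\big)\neq0$. For this $\bc$,
\[
F_{\bc}^{(j)}(x)=\frac1D\det\begin{pmatrix}
F_0^{(j)}(x)&F_1^{(j)}(x)&\cdots&F_d^{(j)}(x)\\
E(F_0)&E(F_1)&\cdots&E(F_d)
\end{pmatrix},\qquad 1\le j\le q.
\]
\end{lem}

\begin{proof}
The equation $E(F_{\bc})=0$ is a square linear system for $\bc$ with determinant $D$. For the formula, add $c_i$ times the column of $F_i$ to the column of $F_0$, for each $i\ge1$. That column becomes $(F_{\bc}^{(j)}(x),0,\dots,0)^T$.
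\end{proof}

\subsection{Finitely supported functionals}
\hfill

This subsection is needed only in Section~\ref{ss:original}. For a functional $\omega$ let $\Delta_l=\det(\omega[x^{i+j}])_{i,j=0}^{l-1}$. For $1\le N\le\infty$ we write $\omega\in\mathcal L_N$ if $\Delta_l\ne0$ for $l\le N$ and $\Delta_l=0$ for $l>N$. The next statement is \cite[Lem.~2.1]{KV}, and the proof is a condensed version of the one given there.

\begin{lem}\label{lem:finite}
Let $\omega\in\mathcal L_N$ with $N<\infty$, and let $\Psi$ be its monic orthogonal polynomial of degree $N$. Then $\omega$ annihilates every multiple of $\Psi$. Conversely, if $\omega[x^pF]=0$ for $0\le p<N$, then $\Psi\mid F$.
\end{lem}

\begin{proof}
Suppose that $\omega[x^p\Psi]\neq0$ for some $p$, and take $p$ minimal. Then $p\ge N$, so $\Delta_{p+1}=0$. Hence there is a monic $G$ of degree $g\le p$ with $\omega[GH]=0$ whenever $\deg H\le p$. Since $\Delta_N\ne0$, we have $g\ge N$. We may thus take $H=x^{p-g}\Psi$, and minimality of $p$ gives $0=\omega[x^{p-g}G\Psi]=\omega[x^p\Psi]$, a contradiction.

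For the converse, the remainder of $F$ modulo $\Psi$ now satisfies the same $N$ conditions as $F$. It vanishes because $\Delta_N\ne0$.
\end{proof}

\section{Main results}

Throughout this section $\bk\in\N^r$ and $n=|\bk|$. Once $F_0,\dots,F_d$ have been chosen, $F_{\bc}$ has the meaning \eqref{eq:Fc}.

\subsection{The transform of type II polynomials}\label{ss:II}
\hfill

Choose any $\bs_0,\dots,\bs_m\in\N^r$ with $|\bs_i|=i$. They need not form a path.

\begin{thm}\label{thm:II}
Suppose that $\bk$ is normal for $\bnu$, and let $P_{\bk+\bs_i}$ be a type II polynomial of $\bnu$ at $\bk+\bs_i$, $0\le i\le m$. Then $\bk$ is normal for $\hnu$ if and only if
\[
D_{\bk}=\det\big(E(P_{\bk+\bs_{m-1}}),\dots,E(P_{\bk+\bs_0})\big)\ne0.
\]
In that case
\begin{equation}\label{eq:II}
\widehat P_{\bk}(x)=\frac{1}{\Phi(x)D_{\bk}}\det\begin{pmatrix}
P_{\bk+\bs_m}(x)&P_{\bk+\bs_{m-1}}(x)&\cdots&P_{\bk}(x)\\
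E(P_{\bk+\bs_m})&E(P_{\bk+\bs_{m-1}})&\cdots&E(P_{\bk})
\end{pmatrix}.
\end{equation}
\end{thm}

\begin{proof}
The polynomials $F_i=P_{\bk+\bs_{m-i}}$, $0\le i\le m$, are $\bk$-orthogonal and monic, of degrees $n+m,\dots,n$. So every monic $F$ of degree $n+m$ has a unique representation
\[
F=F_{\bc}+R,\qquad \deg R<n,
\]
and $F$ is $\bk$-orthogonal if and only if $R$ is. This happens exactly when $R=0$, since a nonzero $\bk$-orthogonal $R$ would give a second type II polynomial $P_{\bk}+R$ at $\bk$.

By definition, $Q$ is a type II polynomial of $\hnu$ at $\bk$ if and only if $\Phi Q$ is monic of degree $n+m$ and $\bk$-orthogonal. Hence the equation $\Phi Q=F_{\bc}$ is a bijection between these $Q$ and the vectors $\bc$ with $\Phi\mid F_{\bc}$. Lemma~\ref{lem:cramer} with $q=1$ gives all the assertions.
\end{proof}

\begin{rem}\label{rem:any}
The proof is unchanged if $P_{\bk+\bs_i}$ is replaced by any monic $\bk$-orthogonal polynomial of degree $n+i$.
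\end{rem}

For simple zeros, $D_{\bk}=\det\big(P_{\bk+\bs_{m-i}}(z_j)\big)_{i,j=1}^m$, and \eqref{eq:II} is the formula of \cite[Thm~3.2]{KV}. For multiple zeros it is that of \cite[Rem.~3.4]{KV}. For $m=1$ the criterion reads $P_{\bk}(z_1)\ne0$, as in \cite[Thm~3.10]{KV}.

\subsection{The transform of type I polynomials}\label{ss:I}
\hfill

Now put $d=rm$ and choose any $\bs_0,\dots,\bs_d\in\{0,\dots,m\}^r$ with $|\bs_i|=i$. Necessarily $\bs_d=(m,\dots,m)$.

\begin{thm}\label{thm:I}
Suppose that $\bk+\bs_d$ is normal for $\bnu$, and let $\bm A_{\bk+\bs_i}$ be a type I polynomial of $\bnu$ at $\bk+\bs_i$, $0\le i\le d$. Then $\bk$ is normal for $\hnu$ if and only if
\[
D^{\mathrm I}_{\bk}=\det\big(E(\bm A_{\bk+\bs_1}),\dots,E(\bm A_{\bk+\bs_d})\big)\ne0.
\]
In that case, for $1\le j\le r$,
\begin{equation}\label{eq:I}
\widehat A^{(j)}_{\bk}(x)=\frac{1}{\Phi(x)D^{\mathrm I}_{\bk}}\det\begin{pmatrix}
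A^{(j)}_{\bk}(x)&A^{(j)}_{\bk+\bs_1}(x)&\cdots&A^{(j)}_{\bk+\bs_d}(x)\\
E(\bm A_{\bk})&E(\bm A_{\bk+\bs_1})&\cdots&E(\bm A_{\bk+\bs_d})
\end{pmatrix}.
\end{equation}
\end{thm}

\begin{proof}
The vectors $F_i=\bm A_{\bk+\bs_i}$ lie in the space $V$ of all $F\in\C[x]^r$ with $\deg F^{(j)}<k_j+m$ for every $j$. For $i\ge1$, the number $\pair{F_i,x^p}$ is $0$ when $p<n+i-1$ and $1$ when $p=n+i-1$. Solving for $c_1,\dots,c_d$ in turn, we see that every $F\in V$ has a unique representation
\[
F=F_{\bc}+R,\qquad R\in V,\qquad \pair{R,x^p}=0\quad\text{for } n\le p<n+d.
\]
Every $F_{\bc}$ satisfies \eqref{eq:typeI}. So $F$ satisfies \eqref{eq:typeI} if and only if $\pair{R,x^p}=0$ for all $p<n+d$. This happens exactly when $R=0$, since a nonzero such $R$ would give a second type I polynomial $F_d+R$ at $\bk+\bs_d$.

By definition, $B$ is a type I polynomial of $\hnu$ at $\bk$ if and only if $\Phi B$ lies in $V$ and satisfies \eqref{eq:typeI}. Hence the equation $\Phi B=F_{\bc}$ is a bijection between these $B$ and the vectors $\bc$ with $\Phi\mid F_{\bc}$. Apply Lemma~\ref{lem:cramer} with $q=r$.
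\end{proof}

\begin{rem}
The nearest neighbour version \cite[Thm~3.15]{KV} follows in the same way. Let $m=1$, assume only that $\bk$ is normal for $\bnu$, and put $F_0=\bm A_{\bk}$. For $1\le i\le r$ let $F_i$ be any nonzero vector with $\deg F_i^{(j)}<k_j+\delta_{ij}$ and $\pair{F_i,x^p}=0$ for $p<n$. Then $\deg F_i^{(i)}=k_i$, since otherwise $F_0+F_i$ would be a second type I polynomial at $\bk$.

So each $F\in V$ is uniquely $F_{\bc}+R$ with $\deg R^{(j)}<k_j$ for every $j$. By uniqueness of $\bm A_{\bk}$ again, $F$ satisfies \eqref{eq:typeI} exactly when $R=0$. The last paragraph of the proof now gives the criterion and \eqref{eq:I}, with $F_i$ in place of $\bm A_{\bk+\bs_i}$.
\end{rem}

\subsection{Systems with a finitely supported functional}\label{ss:original}
\hfill

Let $\omega\in\mathcal L_m$, and take $\Phi$ to be its monic orthogonal polynomial of degree $m$. Write $P_{(\bk,m)}$ and $\bm A_{(\bk,m)}$ for the polynomials of the enlarged system $(\bnu,\omega)$. The following theorem collects Theorems 3.1, 3.2 and 3.14 of \cite{KV}, where our $r$ is called $r-1$. The zeros of $\Phi$ need not be simple.

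\begin{thm}[Kozhan--Vaktn\"as]\label{thm:KV}
The index $(\bk,m)$ is normal for $(\bnu,\omega)$ if and only if $\bk$ is normal for $\hnu$. In that case
\[
P_{(\bk,m)}=\Phi\widehat P_{\bk},\qquad A^{(j)}_{(\bk,m)}=\widehat A^{(j)}_{\bk},\quad 1\le j\le r.
\]
Suppose further that $\bnu$ is perfect.
\begin{itemize}
\item[i)] If $(\bk,m)$ is normal, then $D_{\bk}\ne0$, $D^{\mathrm I}_{\bk}\ne0$, and \eqref{eq:II} and \eqref{eq:I} hold, for all choices of the sequences in Sections~\ref{ss:II} and~\ref{ss:I}.
\item[ii)] If for every $\bk$ some choice of the sequence gives $D_{\bk}\ne0$, then $\hnu$ is perfect.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finite}, the $m$ orthogonality conditions for $\omega$ express divisibility by $\Phi$. So the type II polynomials at $(\bk,m)$ are exactly the products $\Phi Q$ with $Q$ a type II polynomial of $\hnu$ at $\bk$. This proves the equivalence and the first identity.

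For the second identity, test $\bm A_{(\bk,m)}$ against the monic polynomial $x^p\Phi$, $0\le p<n$. The $\omega$-term vanishes by Lemma~\ref{lem:finite}. What remains is $\sum_{j=1}^r\widehat\mu_j[x^pA^{(j)}_{(\bk,m)}]=\delta_{p,n-1}$, which is the defining system of $\widehat{\bm A}_{\bk}$.

A perfect $\bnu$ satisfies the hypotheses of Theorems~\ref{thm:II} and~\ref{thm:I} for every $\bk$ and every sequence. This gives i) and ii).
\end{proof}

\begin{rem}
In \cite[Rem.~3.3]{KV} the type II statements are extended to $\mu_j\in\mathcal L_{N_j}$ with $N_j\le\infty$. Perfectness then means normality of all $\bk\le\bm K=(N_1,\dots,N_r)$. If all $N_j$ are finite and $n+i>|\bm K|$, the polynomial $P_{\bk+\bs_i}$ is replaced by $x^{n+i-|\bm K|}P_{\bm K}$.

This case is covered too. By Lemma~\ref{lem:finite}, each $\mu_j$ then annihilates all multiples of $P_{\bm K}$, so Remark~\ref{rem:any} permits the replacement. In ii) we conclude that all $\bk\le\bm K$ are normal for $\hnu$. Moreover $\widehat\mu_j\in\mathcal L_{N_j}$. Indeed, its Hankel determinants of order at most $N_j$ are nonzero, by normality along the $j$-th axis. For finite $N_j$ the later ones vanish, since $\widehat\mu_j$ annihilates all multiples of the degree $N_j$ orthogonal polynomial of $\mu_j$.
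\end{rem}

\end{document}
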